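\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}

\begin{document}
\title[Magnitude by orthogonal projection]
{On the magnitude of segments, Cantor sets and circles by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leinster and Willerton found the magnitudes of line segments, Cantor sets and circles, together with their behaviour at large scales. Here these results are given a short, self-contained proof in which each magnitude appears as the squared length of an orthogonal projection. The projection is computed by Parseval's identity on the line and by averaging on the circle. Positive definiteness, and convergence along every sequence of finite approximations, come out of the same argument.
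\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{LW} Leinster and Willerton carried the notion of magnitude from finite metric spaces to some compact ones. Magnitude counts points, with a discount for points that are close together: two points at distance $d$ have magnitude $1+\tanh(d/2)$, which climbs from $1$ to $2$ as they separate. Their discovery was that for larger spaces this count detects length, Euler characteristic and fractal dimension. The purpose of this paper is to give a simpler proof of their theorem.

The method can be seen in the two-point example. Take unit vectors $\phi$ and $\phi'$ with inner product $e^{-d}$, and a vector $h$ having inner product $1$ with each. The plane they span has the orthogonal basis $\phi'$, $\phi-e^{-d}\phi'$, so the projection of $h$ to this plane has squared length
\[
1+\frac{(1-e^{-d})^2}{1-e^{-2d}}=1+\tanh(d/2).
\]
We have found the magnitude without finding the weights that define it. This can be done just as directly for the infinite spaces.

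\subsection*{The asymptotic results}
Write $tX$ for the metric space $X$ with its distances multiplied by $t$. Write $L_\ell$ for the segment $[0,\ell]$ and $T_\ell\subset L_\ell$ for the middle-thirds Cantor set. For $\kappa\le1$, let $C_{\ell,\kappa}$ be $\R/\Z$ with the metric in which points whose parameters differ by $s\in[0,\frac12]$ are at distance $\ell D_\kappa(s)$, where
\begin{equation}\label{Eq:D}
D_\kappa(s):=\frac1\pi\int_0^{\sin\pi s}\frac{\dd z}{\sqrt{1-\kappa z^2}}.
\end{equation}
These are the round circles of circumference $\ell$ considered in~\cite[Section~4]{LW}, with the metric induced from a sphere, plane or hyperbolic plane of curvature $4\pi^2\kappa/\ell^2$. In particular $D_0(s)=\frac1\pi\sin\pi s$ gives the Euclidean circle and $D_1(s)=s$ gives the arc-length metric.

\begin{MainTheorem}[Leinster and Willerton]
The spaces $L_\ell$, $T_\ell$ and $C_{\ell,\kappa}$ are positive definite. For each of them, the magnitudes of any finite subsets converging to the space in the Hausdorff metric converge to the magnitude of the space. Moreover, the following hold.
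\begin{enumerate}
\item For any metric space $X$ with $n$ points, $|tX|$ is defined for large $t$ and tends to $n$ as $t\to\infty$.
\item The segment has magnitude $|L_\ell|=1+\ell/2$.
\item The Cantor set has magnitude
\[
|T_\ell|=1+\sum_{i\ge1}2^{i-1}\tanh\frac{\ell}{2\cdot3^i}.
\]
There is exactly one function $p$ such that $p(3\ell)=2p(\ell)$ for all $\ell>0$ and $|T_\ell|-p(\ell)\to0$ as $\ell\to\infty$. It has the form $p(\ell)=f(\ell)\ell^{\log_32}$, where $f(3\ell)=f(\ell)$ and $f$ lies between two positive constants.
\item For each $\kappa\le1$ the circle has magnitude
\[
|C_{\ell,\kappa}|=\Bigl(2\int_0^{1/2}e^{-\ell D_\kappa(s)}\dd s\Bigr)^{-1},
\]
which is $\ell/2+O(\ell^{-1})$ as $\ell\to\infty$. For $\kappa=1$ it equals $(\ell/2)/(1-e^{-\ell/2})$.
\end{enumerate}
\end{MainTheorem}

In parts (1), (2) and (4), what survives at large scales is the Euler characteristic plus half the length, a quantity obeying the inclusion-exclusion principle. In part~(3) that principle takes the form $p(3\ell)=2p(\ell)$, because $T_{3\ell}$ consists of two copies of $T_\ell$. We do not address the conjectures of~\cite{LW} about general subsets of Euclidean space, nor repeat the computer estimate $f\simeq1.205$ reported there.

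\subsection*{Earlier proofs}
The proofs in~\cite{LW} find the magnitudes of finite approximations, by inverting a matrix on the line and by symmetry on the circle, and then take a separate limit for each space. The shortest later treatment we know of all three families is Willerton's~\cite[Section~1]{Willerton}. He exhibits and checks a weight measure on each space; for the Cantor set it is built by removing intervals successively and passing to a limit of measures. To get the Main Theorem from this, one adds three things:
\begin{itemize}
\item the positive definiteness of Euclidean spaces, spheres and hyperbolic spaces \cite[Theorem~3.6]{Meckes:PD};
\item Meckes's theorems comparing weight measures with finite approximations \cite[Theorems~2.3, 2.4, 2.6 and Corollary~2.7]{Meckes:PD};
\item Watson's lemma, for the asymptotics of the circle.
\end{itemize}
For subsets of the line there are also the general formulas of Leinster \cite[Proposition~3.2.3]{Leinster} and of Leinster and Meckes \cite[Corollary~4.3]{LM}, both reached by approximation from the finite case.

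The proof below uses none of these. No weighting or weight measure has to be guessed, and the magnitude of a finite approximation is never evaluated. One short lemma takes the place of the comparison theorems. One orthogonal decomposition covers the segment and the Cantor set together, and one power series gives positive definiteness for all the circles. Watson's lemma is replaced by subtracting an exact derivative. Only integration and the first facts about Hilbert spaces are assumed.

The ingredients have precedents. Lemma~\ref{Lemma:Projection} is a form of Meckes's Hilbert space description of magnitude \cite[Section~3 and Theorem~4.1]{Meckes:Cap}, and the continuity estimate in its proof appears in his Lemma~3.1. For finite spaces, Gram vectors are used in \cite{AsaoGomi,Devriendt} and in \cite[proof of Theorem~5.1]{Pendyala}. The same projection occurs in statistics, in estimating the mean of a process from correlated observations \cite{Grenander,SacksYlvisaker}, and our vectors on the line are the usual moving-average representation of the Ornstein--Uhlenbeck process. Averaging over a homogeneous space is Speyer's idea (see \cite[Theorem~1]{LW} and \cite[Theorem~1]{Willerton}), and the use of power series in a cosine to get positive definiteness goes back to Schoenberg~\cite{Schoenberg}. What is offered here is the choice of concrete vectors for which the whole theorem can be read off.

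\subsection*{What this paper contains}
The first section gives the definitions, deals with finite spaces and proves the projection lemma. The second applies the lemma to a segment and its closed subsets. The third specializes to the Cantor set, and the fourth treats the circles.

\section{The magnitude of a space as a squared length}

In this section we recall the definition of magnitude, prove part~(1) of the Main Theorem, and establish the lemma from which the other parts follow. All spaces are non-empty.

\subsection{Definition and asymptotics for finite spaces}
For a finite metric space $X$, let $Z$ be the matrix $(e^{-d(x,y)})_{x,y\in X}$ and let $\one$ be the vector of ones. A \emph{weighting} is a solution of $Zw=\one$. When there is one, the \emph{magnitude} is $|X|:=\sum_xw_x$. Any two weightings $w$ and $w'$ have the same sum, namely $w^{\mathrm t}Zw'$.

The behaviour at large scales follows from the standard geometric series for the inverse of a matrix near the identity.

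\begin{thm}\label{Thm:Finite}
Let $X$ have $n$ points. If all its non-zero distances exceed $\ln(n-1)$ then $|X|$ is defined. For any $X$, the magnitude $|tX|$ is defined for large $t$ and tends to $n$.
\end{thm}
\begin{proof}
Write $Z=I+E$ and let $\rho$ be the largest row sum of $E$, which is its operator norm for the maximum norm on $\R^n$. The condition on distances gives $\rho<1$. Then $\sum_{j\ge0}(-E)^j\one$ is a weighting, and its entries are within $\rho/(1-\rho)$ of $1$. For $tX$ we have $\rho\to0$ as $t\to\infty$.
\end{proof}

\subsection{Compact spaces and projections}
A metric space is \emph{positive definite} if the matrix $Z$ of each finite subset is positive definite. The \emph{magnitude} of a compact positive definite space is the supremum of the magnitudes of its finite subsets.

Given vectors $(\phi_x)_{x\in X}$ in a real Hilbert space and a subset $A\subseteq X$, write $H_A$ for the closed span of $\{\phi_x:x\in A\}$ and $P_A$ for the orthogonal projection onto $H_A$.

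\begin{lemma}\label{Lemma:Projection}
Let $X$ be a compact metric space. Suppose that the vectors $(\phi_x)_{x\in X}$ are linearly independent and that, for some vector $h$,
\[
\ip{\phi_x}{\phi_y}=e^{-d(x,y)}\quad\text{and}\quad\ip{h}{\phi_x}=1
\qquad\text{for all }x,y\in X.
\]
Then $X$ is positive definite and $|X|=\|P_Xh\|^2$. If finite subsets $X_k$ converge to $X$ in the Hausdorff metric, then $|X_k|\to|X|$.
\end{lemma}
\begin{proof}
Let $W\subseteq X$ be finite. Its matrix $Z$ is the Gram matrix of independent vectors, so is positive definite. Write $P_Wh=\sum_{y\in W}w_y\phi_y$. Taking the inner product with $\phi_x$ for $x\in W$ shows that $w$ is a weighting, and then taking the inner product with $h$ gives
\[
|W|=\ip{P_Wh}{h}=\|P_Wh\|^2\le\|P_Xh\|^2.
\]

Now let $X_k\to X$; such a sequence exists by compactness. From
\[
\|\phi_x-\phi_y\|^2=2-2e^{-d(x,y)}\le2d(x,y)
\]
we get $\|\phi_x-P_{X_k}\phi_x\|^2\le2d(x,X_k)\to0$ for each $x$. Projections are linear and have norm at most $1$, so $P_{X_k}g\to g$ for every $g\in H_X$. Taking $g=P_Xh$ gives $|X_k|=\|P_{X_k}h\|^2\to\|P_Xh\|^2$. Thus the upper bound is both the supremum and the limit.
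\end{proof}

The opening assertions of the Main Theorem will therefore hold for each space to which we apply the lemma.

\section{The magnitude of a line segment and its closed subsets}

In this section we represent points of the line by one-sided exponentials. The magnitude of a closed set then splits into a term for its last point, a term for its length and a term for each gap.

We work in $L^2(\R)$ with the inner product $\ip{g}{g'}:=\frac12\int gg'$. For $0\le x\le\ell$ put
\[
\phi_x(u):=2e^{x-u}\,1_{[x,\infty)}(u),\qquad\text{and put}\qquad h:=1_{[0,\ell)}+\phi_\ell,
\]
where $1_S$ is the indicator function of $S$. The functions $\phi_x$ jump at different places, so they are linearly independent. For $0\le x\le y\le\ell$ we have
\[
\ip{\phi_x}{\phi_y}=\int_y^\infty2e^{x+y-2u}\dd u=e^{x-y},
\qquad
\ip{h}{\phi_x}=(1-e^{x-\ell})+e^{x-\ell}=1.
\]
So Lemma~\ref{Lemma:Projection} applies to every closed subset of $[0,\ell]$. It yields the following formula of Leinster and Meckes, in which $\lambda$ is Lebesgue measure.

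\begin{thm}\label{Thm:Line}
Let $A$ be a closed subset of $[0,\ell]$ containing $0$ and $\ell$. Then
\[
|A|=1+\frac{\lambda(A)}2+\sum_{(a,b)}\tanh\frac{b-a}2,
\]
where the sum is over the gaps of $A$, that is, the components $(a,b)$ of $[0,\ell]\setminus A$. In particular, $|L_\ell|=1+\ell/2$.
\end{thm}
\begin{proof}
For each gap put $\psi_{ab}:=\phi_a-e^{a-b}\phi_b=\phi_a1_{[a,b)}$. We claim that
\begin{equation}\label{Eq:Decomposition}
H_A=\R\phi_\ell\;\oplus\;L^2(A)\;\oplus\;\bigoplus_{(a,b)}\R\psi_{ab}.
\end{equation}
The summands are orthogonal because, up to null sets, they live on the disjoint sets $(\ell,\infty)$, $A$ and the gaps. For $x\in A$ the function $\phi_x$ vanishes on $(-\infty,0)$ and is a multiple of $e^{-u}$ on $(\ell,\infty)$ and on each gap. Hence the right-hand side contains $H_A$.

Suppose that $g$ belongs to the right-hand side and is orthogonal to $H_A$. Being orthogonal to $\phi_\ell$ and to each $\psi_{ab}$, it vanishes off $A$. The function
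\[
x\longmapsto\int_x^\infty e^{-u}g(u)\dd u=e^{-x}\ip{g}{\phi_x}
\]
is then zero on $A$ and constant on the closure of each gap. So it is zero on all of $[0,\ell]$, which forces $g=0$ almost everywhere. This proves~\eqref{Eq:Decomposition}.

The projections of $h$ to $\R\phi_\ell$ and $L^2(A)$ are $\phi_\ell$ and $1_A$, with squared lengths $1$ and $\lambda(A)/2$. Its projection to $\R\psi_{ab}$ has squared length
\[
\frac{\ip{h}{\psi_{ab}}^2}{\|\psi_{ab}\|^2}
=\frac{(1-e^{a-b})^2}{1-e^{2(a-b)}}
=\tanh\frac{b-a}2.
\]
By Parseval's identity these add up to $\|P_Ah\|^2=|A|$.
\end{proof}

This proves part~(2) of the Main Theorem. For finite $A$ it also gives the formula for points on a line, \cite[Theorem~4]{LW}, with which the original proof began.

\section{The magnitude of the middle-thirds Cantor set}

Here we deduce part~(3) of the Main Theorem. The set $T_\ell$ has measure zero and, for each $i\ge1$, has $2^{i-1}$ gaps of length $\ell/3^i$. So Theorem~\ref{Thm:Line} reads
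\[
|T_\ell|=1+\sum_{i\ge1}2^{i-1}\tanh\frac{\ell}{2\cdot3^i}.
\]
As in~\cite{LW}, we extend the sum over all integers:
\[
p(\ell):=\sum_{i\in\Z}2^{i-1}\tanh\frac{\ell}{2\cdot3^i}.
\]
This converges because $0<\tanh c\le\min(1,c)$ for $c>0$.

\begin{thm}\label{Thm:Cantor}
For all $\ell>0$ we have
\[
p(3\ell)=2p(\ell)\qquad\text{and}\qquad0<|T_\ell|-p(\ell)<2e^{-\ell}.
\]
No other solution $\tilde p$ of this functional equation has $|T_\ell|-\tilde p(\ell)\to0$ as $\ell\to\infty$. The function $f(\ell):=p(\ell)\ell^{-\log_32}$ satisfies $f(3\ell)=f(\ell)$ and $p(1)/2\le f(\ell)\le2p(1)$.
\end{thm}
\begin{proof}
Shifting the index gives the functional equation. As $\sum_{i\le0}2^{i-1}=1$, the difference
\[
|T_\ell|-p(\ell)=\sum_{i\le0}2^{i-1}\Bigl(1-\tanh\frac{\ell}{2\cdot3^i}\Bigr)
\]
is positive and at most $1-\tanh(\ell/2)<2e^{-\ell}$. Any $\tilde p$ as in the statement satisfies $\tilde p(\ell)=2^{-k}\tilde p(3^k\ell)$ for all $k$, and so equals $\lim_k2^{-k}|T_{3^k\ell}|$; this gives uniqueness. Finally, $f(3\ell)=f(\ell)$ restates the functional equation, and the bounds on $f$ hold on $[1,3]$ because $p$ increases there from $p(1)$ to $2p(1)$.
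\end{proof}

In particular $|T_\ell|$ grows with exponent $\log_32$, the Hausdorff dimension of $T_\ell$.

\section{The magnitude of a round circle}

In this section we prove part~(4) of the Main Theorem, for all the round metrics at once. We first construct the vectors $\phi_x$, then average them to get the magnitude, and lastly estimate the resulting integral. Fix $\kappa\le1$ and write $D$ for $D_\kappa$.

\subsection{Vectors for the circle}
The following expansion is all we need in place of the positive definiteness theorems for Euclidean, spherical and hyperbolic geometry.

\begin{lemma}\label{Lemma:Series}
There are numbers $b_n>0$ such that
\[
e^{-\ell D(s)}=\sum_{n\ge0}b_n\cos^n(2\pi s)\qquad\text{for }0\le s\le\tfrac12.
\]
\end{lemma}
\begin{proof}
Put $v:=\cos2\pi s$ and $r:=\kappa/(\kappa-2)$, noting that $|r|\le1$. The upper limit in~\eqref{Eq:D} is $\sqrt{(1-v)/2}$, so for $|v|<1$
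\[
-2\pi\sqrt{2-\kappa}\;\frac{\mathrm dD}{\mathrm dv}
=\frac1{\sqrt{(1-v)(1-rv)}}
=\exp\sum_{n\ge1}\frac{1+r^n}{2n}\,v^n.
\]
The last expression is a power series with non-negative coefficients and constant term~$1$. Hence $-\ell D=\sum a_nv^n$ with $a_1>0$ and $a_n\ge0$ for $n\ge2$, and so $e^{-\ell D}=\sum b_nv^n$ with $b_n\ge e^{a_0}a_1^n/n!>0$. Letting $v$ increase to $1$ gives $\sum b_n=1$. The series therefore converges uniformly on $[-1,1]$, and the identity extends to $v=\pm1$ by continuity.
\end{proof}

For $x\in\R/\Z$ let $\zeta_x:=(\cos2\pi x,\sin2\pi x)$, and define
\[
\phi_x:=\bigl(\sqrt{b_n}\;\zeta_x^{\otimes n}\bigr)_{n\ge0}\in\bigoplus_{n\ge0}(\R^2)^{\otimes n}.
\]
Then $\ip{\phi_x}{\phi_y}=\sum b_n\cos^n2\pi(x-y)=e^{-d(x,y)}$. The coordinates of $\phi_x$ are fixed non-zero multiples of all the monomials in the coordinates of $\zeta_x$. Since polynomials take arbitrary values on a finite subset of the plane, the vectors $\phi_x$ are linearly independent.

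\subsection{The magnitude and its asymptotics}
On the circle we can take $h$ to be a multiple of the average of the vectors $\phi_x$.

\begin{thm}\label{Thm:Circle}
We have $|C_{\ell,\kappa}|=1/J$, where $J:=2\int_0^{1/2}e^{-\ell D(s)}\dd s$.
\end{thm}
\begin{proof}
The map $x\mapsto\phi_x$ is continuous, so the Riemann integral $m:=\int_0^1\phi_x\dd x$ exists and lies in the closed span of the $\phi_x$. We have $\ip{m}{\phi_y}=J$ for every $y$, and integrating over $y$ gives $\|m\|^2=J$. So Lemma~\ref{Lemma:Projection} applies with $h:=m/J$, which is its own projection and has $\|h\|^2=1/J$.
\end{proof}

To estimate $J$ we compare $e^{-\ell D}$ with $D'e^{-\ell D}$, which can be integrated exactly.

\begin{thm}\label{Thm:CircleAsymptotics}
As $\ell\to\infty$ we have $|C_{\ell,\kappa}|=\ell/2+O(\ell^{-1})$. For the arc-length metric, $|C_{\ell,1}|=(\ell/2)/(1-e^{-\ell/2})$ for all $\ell>0$.
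\end{thm}
\begin{proof}
Writing $1=D'+(1-D')$ under the integral sign gives
\begin{equation}\label{Eq:Split}
\frac J2=\frac{1-e^{-\ell D(1/2)}}{\ell}+R,
\qquad R:=\int_0^{1/2}\bigl(1-D'(s)\bigr)e^{-\ell D(s)}\dd s.
\end{equation}
If $\kappa=1$ then $D(s)=s$ and $R=0$, which is the second assertion.

In general, put $K:=\pi\sqrt{1+|\kappa|}$ and let $0\le s<\frac12$. From~\eqref{Eq:D},
\[
D(s)\ge\frac{\sin\pi s}{K}\ge\frac{2s}{K}
\qquad\text{and}\qquad
D'(s)=\frac{\cos\pi s}{\sqrt{1-\kappa\sin^2\pi s}}\in[0,1].
\]
As $1-\kappa\sin^2\pi s\ge\min(1,1-\kappa)$, it follows that
\[
0\le1-D'(s)\le1-D'(s)^2=\frac{(1-\kappa)\sin^2\pi s}{1-\kappa\sin^2\pi s}\le K^2s^2.
\]
Therefore
\[
0\le R\le\int_0^\infty K^2s^2e^{-2\ell s/K}\dd s=\frac{K^5}{4\ell^3}.
\]
So $J=2/\ell+O(\ell^{-3})$, and $1/J=\ell/2+O(\ell^{-1})$.
\end{proof}

This completes the proof of the Main Theorem.

The next term of the expansion, which is stated in~\cite{LW}, comes from the same estimate. Near $s=0$ we have $D(s)=s+O(s^3)$ and $1-D'(s)=\frac12(1-\kappa)\pi^2s^2+O(s^4)$. After the substitution $s=t/\ell$ the integrand of $\ell^3R$ is dominated by $K^2t^2e^{-2t/K}$, so
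\[
\ell^3R\to\tfrac12(1-\kappa)\pi^2\int_0^\infty t^2e^{-t}\dd t=(1-\kappa)\pi^2 .
\]
Putting this into~\eqref{Eq:Split} gives
\[
|C_{\ell,\kappa}|=\frac\ell2+\frac{\pi^2(\kappa-1)}{2\ell}+o(\ell^{-1})
\qquad\text{as }\ell\to\infty.
\]

\begin{thebibliography}{99}

\bibitem{AsaoGomi} Y.~Asao, K.~Gomi,
\textit{Geometric interpretation of magnitude},
arXiv preprint. \url{https://arxiv.org/abs/2510.26118}

\bibitem{Devriendt} K.~Devriendt,
\textit{The geometry of magnitude for finite metric spaces},
arXiv preprint. \url{https://arxiv.org/abs/2510.14684}

\bibitem{Grenander} U.~Grenander,
\textit{Stochastic processes and statistical inference},
Arkiv f\"or Matematik \textbf{1} (1950), 195--277.

\bibitem{Leinster} T.~Leinster,
\textit{The magnitude of metric spaces},
Documenta Mathematica \textbf{18} (2013), 857--905.

\bibitem{LM} T.~Leinster, M.~W.~Meckes,
\textit{The magnitude of a metric space: from category theory to geometric measure theory},
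in Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.
\url{https://arxiv.org/abs/1606.00095}

\bibitem{LW} T.~Leinster, S.~Willerton,
\textit{On the asymptotic magnitude of subsets of Euclidean space},
Geometriae Dedicata \textbf{164} (2013), 287--310.
\url{https://arxiv.org/abs/0908.1582}

\bibitem{Meckes:PD} M.~W.~Meckes,
\textit{Positive definite metric spaces},
Positivity \textbf{17} (2013), 733--757.
\url{https://arxiv.org/abs/1012.5863}

\bibitem{Meckes:Cap} M.~W.~Meckes,
\textit{Magnitude, diversity, capacities, and dimensions of metric spaces},
Potential Analysis \textbf{42} (2015), 549--572.
\url{https://arxiv.org/abs/1308.5407}

\bibitem{Pendyala} V.~S.~Pendyala,
\textit{Thirteen results in magnitude theory},
arXiv preprint. \url{https://arxiv.org/abs/2610.13958}

\bibitem{SacksYlvisaker} J.~Sacks, D.~Ylvisaker,
\textit{Designs for regression problems with correlated errors},
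Annals of Mathematical Statistics \textbf{37} (1966), 66--89.

\bibitem{Schoenberg} I.~J.~Schoenberg,
\textit{Positive definite functions on spheres},
Duke Mathematical Journal \textbf{9} (1942), 96--108.

\bibitem{Willerton} S.~Willerton,
\textit{On the magnitude of spheres, surfaces and other homogeneous spaces},
Geometriae Dedicata \textbf{168} (2014), 291--310.
\url{https://arxiv.org/abs/1005.4041}

\end{thebibliography}
\end{document}
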